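\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsfonts,amsthm,amssymb}
\usepackage{microtype}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Packing and covering balls: polynomial bounds]{Polynomial bounds for packing and covering balls in graphs excluding a minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c_t$ be the least constant such that, in every $K_t$-minor-free graph, every family of balls with at most $\nu$ pairwise disjoint members can be hit by $c_t\nu$ vertices. Bousquet, Cames van Batenburg, Esperet, Joret, Lochet, Muller, and Pirot gave an exponential bound on $c_t$ and asked for a polynomial one. We prove that $c_t=O(t^{3/2}\log^{11/4}t)$. We also prove that $c_t=\Omega(t^{4/3})$, so no linear bound exists.
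\end{abstract}
\maketitle

\section{Introduction}

For a hypergraph $\cH$, we write $\nu(\cH)$ for the largest size of a \emph{matching} (a set of pairwise disjoint edges) and $\tau(\cH)$ for the smallest size of a \emph{transversal} (a set of vertices meeting all edges). A \emph{fractional transversal} is a nonnegative weighting of the vertices in which each edge has weight at least $1$, and $\tau^*(\cH)$ is the least total weight of such a weighting. Linear programming duality identifies $\tau^*(\cH)$ with the fractional matching number, and $\nu(\cH)\le\tau^*(\cH)\le\tau(\cH)$.

A \emph{ball} of a finite graph $G$ is a set $B_r(v)=\{u : \dist(u,v)\le r\}$. A \emph{ball hypergraph} of $G$ is a hypergraph on $V(G)$ whose edges form a nonempty family of balls, with arbitrary radii. Let $c_t$ denote the supremum of $\tau(\cH)/\nu(\cH)$ over all ball hypergraphs $\cH$ of $K_t$-minor-free graphs.

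\medskip

Chepoi, Estellon, and Vax\`es~\cite{CEV07} showed that a planar graph of diameter $2r$ is covered by a bounded number of balls of radius $r$. They conjectured that $\tau=O(\nu)$ for balls of a common radius in planar graphs. Dvo\v r\'ak~\cite{Dvo13} obtained this with a constant depending on the radius, and Bousquet and Thomass\'e~\cite{BT15} obtained a bound polynomial in $\nu$ that does not depend on it. The conjecture was settled by Bousquet, Cames van Batenburg, Esperet, Joret, Lochet, Muller, and Pirot~\cite{BCE21}, who proved that $c_t$ is finite for all $t$. Their argument gives $c_t\le\exp(O(t\log^{3/2}t))$, and they asked whether $c_t$ is bounded by a polynomial. Later work has improved the constants for balls of radius $1$ in particular classes~\cite{BCGY25,CvB26}, but we know of no improvement to the general bound, which is still the one quoted in~\cite{CvB26}.

We answer the question, and show that the growth of $c_t$ is superlinear. All logarithms are natural.

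\begin{thm}[Main result]\label{thm:main}
There is an absolute constant $C$ such that for every integer $t\ge4$,
\[
\tfrac1{36}\,t^{4/3}\le c_t\le C\,t^{3/2}(\log t)^{11/4}.
\]
\end{thm}

In particular, if a $K_t$-minor-free graph has at most $\nu$ vertices pairwise at distance more than $2r$, then it is covered by $O(t^{3/2}\log^{11/4}t)\cdot\nu$ balls of radius $r$.

\medskip

The natural route to a polynomial bound is to estimate $\tau^*/\nu$ and $\tau/\tau^*$ separately. The first ratio was handled in~\cite{BCE21}.

\begin{thm}[{\cite[Theorem 4]{BCE21}}]\label{thm:frac}
Let $d\ge1$. If all minors of $G$ have average degree at most $d$, then $\tau^*(\cH)\le\ee d\cdot\nu(\cH)$ for each ball hypergraph $\cH$ of $G$.
\end{thm}

The second ratio is the subject of the theory of $\eps$-nets~\cite{PR08,CGKS12}, which Browne and Chang~\cite{BC26} recently applied to balls in planar graphs through Voronoi diagrams (see also Zhou, Cao, and Zhang~\cite{ZCZ26} for an online version in minor-free graphs). This route cannot give less than $t^2$, because each ratio can be linear in $t$. For the first, take the balls of radius $1$ around the branch vertices of the $1$-subdivision of $K_{t-1}$. For the second, take $k=1$ in Theorem~\ref{thm:lower} below. Our next result shows that the two ratios cannot both be that large for the same hypergraph.

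\begin{thm}[Geometric mean bound]\label{thm:mean}
There is an absolute constant $C$ with the following property. If $d\ge1$ and all minors of $G$ have average degree at most $d$, then each ball hypergraph $\cH$ of $G$ satisfies
\[
\tau(\cH)\le C\,d\log^2(2d)\cdot\sqrt{\nu(\cH)\,\tau^*(\cH)}.
\]
\end{thm}

For $K_t$-minor-free graphs one can take $d=O(t\sqrt{\log t})$, by Kostochka~\cite{Kos84} and Thomason~\cite{Tho84}. Theorems~\ref{thm:frac} and~\ref{thm:mean} together give $\tau=O(d^{3/2}\log^2(2d))\cdot\nu$, which is the upper bound in Theorem~\ref{thm:main}. The lower bound comes from the following examples.

\begin{thm}[Superlinear bound]\label{thm:lower}
For all integers $t\ge4$ and $1\le k\le(t/4)^{2/3}$, some $K_t$-minor-free graph has a ball hypergraph $\cH$, with all radii equal to $3$, such that
\[
\nu(\cH)=1,\qquad k/2\le\tau^*(\cH)\le 2k,\qquad\text{and}\qquad\tau(\cH)\ge t\sqrt k/16.
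\]
\end{thm}

Taking $k=\lfloor(t/4)^{2/3}\rfloor\ge\frac12(t/4)^{2/3}$ gives $c_t\ge t^{4/3}/36$. These examples also show that Theorem~\ref{thm:mean} is optimal, up to a factor polylogarithmic in $t$, for every order of magnitude of $\tau^*/\nu$ between $1$ and $t^{2/3}$. We do not determine the exponent of $c_t$, and we return to this in Section~\ref{sec:conclusion}.

\medskip

The idea behind Theorem~\ref{thm:mean} is easiest to state when $\nu=1$, ignoring logarithms. We find a distribution on vertices such that the Voronoi diagram of about $\tau$ random samples has average degree about $\tau/\tau^*$. As any two balls meet, the samples can be linked into connected groups of size $\sqrt{\tau^*}$ using few additional sites. Contracting the groups gives a minor of average degree about $\tau/\sqrt{\tau^*}$. The difficulty is that the sites added for one link may destroy the other links. We prevent this with an entropy argument.

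Section~\ref{sec:struct} collects the facts we need on Voronoi diagrams, and Section~\ref{sec:robust} constructs the distributions. In Section~\ref{sec:log} we prove Theorem~\ref{thm:mean} with an extra factor polylogarithmic in $\nu$, which is removed in Section~\ref{sec:poly}. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.

\section{Balls, territories, and minors}\label{sec:struct}

Until the end of Section~\ref{sec:poly}, we fix a real number $d\ge1$ and a graph $G$, with vertex set $V$, whose minors all have average degree at most $d$. We assume that $G$ is connected. This is enough for Theorem~\ref{thm:mean}, by the Cauchy--Schwarz inequality, since $\nu$, $\tau^*$, and $\tau$ are additive over components. A set of vertices is \emph{connected} if it induces a connected subgraph, and it \emph{misses} a set $X$ if it is disjoint from $X$.

Obtaining minors from shortest paths in balls goes back to~\cite{CEV07,BT15}. The first two lemmas are a convenient form of the Voronoi argument used in~\cite{BC26,ZCZ26}.

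\medskip

Fix a total order $<$ on $V$. For $v\in V$, write $a\prec_v b$ if $\dist(v,a)<\dist(v,b)$, or if these distances are equal and $a<b$. A \emph{prefix} is a set of the form $\{z: z\preceq_v a\}$. Every ball is a prefix. The triangle inequality gives the following.
\begin{equation}\label{eq:star}
\text{If $a\prec_v x$ and $v'$ is on a shortest $v$--$a$ path, then $a\prec_{v'}x$.}
\end{equation}
The \emph{territory} of a set $A\subseteq V$ against a set $X\subseteq V$ is
\[
T(A,X)=\{v\in V:\text{ some $a\in A$ satisfies $a\prec_v x$ for all $x\in X$}\}.
\]
Note that it misses $X$. A nonempty set $A$ \emph{survives} $X$ if $T(A,X)$ is connected and contains $A$. By~\eqref{eq:star}, each vertex of $T(A,X)$ is joined to $A$ by a path inside $T(A,X)$. So $A$ survives $X$ as soon as $A$ lies in a connected subset of $T(A,X)$.

\begin{lemma}\label{lem:basic}
The following statements hold.
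\begin{enumerate}
\item[(i)] If $A$ survives $X$, then it survives every subset of $X$. If two intersecting sets survive $X$, then so does their union.
\item[(ii)] If $A\subseteq X'$ and $A'\subseteq X$, then $T(A,X)$ and $T(A',X')$ are disjoint.
\item[(iii)] If a prefix misses $X$, then each of its nonempty subsets survives $X$.
\item[(iv)] If $v,v'$ are equal or adjacent, and the prefixes $\{z:z\preceq_v a\}$ and $\{z:z\preceq_{v'}a'\}$ miss $X$, then $\{a,a'\}$ survives $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $T(A,X)$ grows when $X$ shrinks, and that $T(A\cup A',X)=T(A,X)\cup T(A',X)$. In (ii), a common vertex $v$ would give $a\in A$ and $a'\in A'$ with $a\prec_v a'$ and $a'\prec_v a$. For (iii), let $A$ lie in a prefix of $\prec_v$ that misses $X$. By~\eqref{eq:star}, shortest paths from $v$ to the vertices of $A$ lie in $T(A,X)$. For (iv), use shortest paths from $v$ to $a$ and from $v'$ to $a'$ in the same way.
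\end{proof}

\begin{lemma}\label{lem:minor}
Let $A_1,\dots,A_h\subseteq V$ be such that each $A_i$ survives $\bigcup_{l\ne i}A_l$. Let $H$ be a graph on $\{1,\dots,h\}$. Assume that for each edge $ij$ of $H$, there are $a\in A_i$ and $b\in A_j$ such that $\{a,b\}$ survives $\bigcup_{l\ne i,j}A_l$. Then $H$ is a minor of $G$.
\end{lemma}

\begin{proof}
The sets $T_i=T(A_i,\bigcup_{l\ne i}A_l)$ are connected, and they are pairwise disjoint by Lemma~\ref{lem:basic}(ii). In particular the sets $A_i\subseteq T_i$ are disjoint, and $T_i$ consists of the vertices $v$ such that the $\prec_v$-first vertex of $\bigcup_l A_l$ is in $A_i$. For an edge $ij$, the connected set $T(\{a,b\},\bigcup_{l\ne i,j}A_l)$ is therefore contained in $T_i\cup T_j$. It meets both $T_i$ and $T_j$, so some edge of $G$ joins them.
\end{proof}

Given a probability distribution $w$ on $V$, an \emph{$\eps$-net} for $w$ is a set meeting every prefix $P$ with $w(P)\ge\eps$. We use the following theorem of Ding, Seymour, and Winkler~\cite{DSW94}: a hypergraph of VC-dimension at most $\Delta$, where $\Delta\ge1$, satisfies $\tau\le2\Delta\tau^*\log(11\tau^*)$. The bound on the VC-dimension in the next proof is that of~\cite{BT15}, extended from balls to prefixes.

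\begin{lemma}\label{lem:net}
For $0<\eps\le1$, every probability distribution on $V$ has an $\eps$-net of size at most $4d\eps^{-1}\log(11/\eps)$.
\end{lemma}

\begin{proof}
Suppose that $Y$ is shattered by prefixes. By Lemma~\ref{lem:basic}(iii), each subset of $Y$ of size one or two survives the rest of $Y$. By Lemma~\ref{lem:minor}, $G$ has a $K_{|Y|}$-minor, so $|Y|\le d+1\le2d$. The prefixes of measure at least $\eps$ thus form a hypergraph of VC-dimension at most $2d$. Its fractional transversal number is at most $1/\eps$, and the bound follows.
\end{proof}

Applying this to a normalized optimal fractional transversal, we see that each ball hypergraph of $G$ satisfies
\begin{equation}\label{eq:crude}
\tau\le4d\,\tau^*\log(11\tau^*).
\end{equation}

The last lemma of this section attaches an arbitrary vertex of a ball to a net, in a way that is unlikely to be disturbed by a random vertex.

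\begin{lemma}\label{lem:hop}
Let $W$ be an $\eps$-net for $w$, let $B$ be a ball meeting $W$, and let $z\in B$. There are a vertex $y\in B\cap W$ and a set $Q$ with $w(Q)\le2\eps$ such that $\{y,z\}$ survives every set that misses $Q\cup\{y\}$.
\end{lemma}

\begin{proof}
If $z\in W$, take $y=z$ and $Q=\varnothing$. Assume that $z\notin W$, and let $c$ be the center of $B$. Write $\sigma(v)$ for the $\prec_v$-first vertex of $W\cup\{z\}$. We choose vertices $v,v',y$ as follows.

If $\sigma(c)=z$, let $v=v'=c$ and let $y$ be the $\prec_c$-first vertex of $W$. Then $y\in B$ because $B$ meets $W$. Otherwise, since $\sigma(z)=z$, a shortest $c$--$z$ path has consecutive vertices $v,v'$ with $\sigma(v)\in W$ and $\sigma(v')=z$. Let $y=\sigma(v)$. Then $\dist(c,y)\le\dist(c,v)+\dist(v,z)=\dist(c,z)$, so again $y\in B$.

In both cases the sets $\{x:x\prec_v y\}$ and $\{x:x\preceq_{v'}z\}$ miss $W$. Each of them is a prefix or is empty, so their union $Q$ has measure at most $2\eps$. We conclude with Lemma~\ref{lem:basic}(iv).
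\end{proof}

\section{Robust distributions}\label{sec:robust}

In this section and the next one, $\cH$ is a ball hypergraph of $G$. We write $\nu,\tau^*,\tau$ for its parameters, and we set $\delta=1/400$. The first lemma provides the random pairs of vertices that will give the edges of our minor.

\begin{lemma}\label{lem:pairs}
Let $N$ be a positive integer with $\tau>N(1+2\delta^{-1}\log\tau^*)$. There is a symmetric probability distribution $\theta$ on $V\times V$, with marginal $\pi$, such that a pair $(a,b)$ drawn from $\theta$ has the following properties.
\begin{enumerate}
\item[(a)] For every set $X$ with $|X|\le N$, with probability at least $1-\delta$ some edge of $\cH$ contains $a$ and $b$ and misses $X$.
\item[(b)] The expectation of $\theta(a,b)/(\pi(a)\pi(b))$ is at most $\tau^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be an optimal fractional transversal divided by $\tau^*$. It is a probability distribution giving measure at least $1/\tau^*$ to each edge. Let $\Gamma_X$ be the set of ordered pairs $(a,b)$, with $a=b$ allowed, that lie in a common edge missing $X$. Let $\gamma(X)=\sum_{(a,b)\in\Gamma_X}w(a)w(b)$. If $|X|<\tau$, then some edge misses $X$, and so $(\tau^*)^{-2}\le\gamma(X)\le1$.

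Start with $Z=\varnothing$. As long as some set $X$ with $|X|\le N$ satisfies $\gamma(Z\cup X)<(1-\delta)\gamma(Z)$, add $X$ to $Z$. After $j\ge1$ steps we have $|Z|\le jN$ and $\gamma(Z)<\ee^{-\delta j}$. This is impossible for $j=\lfloor2\delta^{-1}\log\tau^*\rfloor+1$, so the process stops earlier, with $|Z|<\tau$. Let $\theta$ be $w\times w$ conditioned on $\Gamma_Z$. Property (a) follows from the stopping rule.

Let $g(a)$ be the sum of $w(b)$ over all $b$ with $(a,b)\in\Gamma_Z$. Then $\pi(a)=w(a)g(a)/\gamma(Z)$, and $g(b)\ge1/\tau^*$ whenever $b$ occurs in a pair of $\Gamma_Z$. The expectation in (b) equals
\[
\sum_{(a,b)\in\Gamma_Z}\frac{w(a)w(b)}{g(a)g(b)}\le\tau^*\sum_{(a,b)\in\Gamma_Z}\frac{w(a)w(b)}{g(a)}\le\tau^*.\qedhere
\]
\end{proof}

For the links we need a version of this argument that preserves linear constraints. It is an application of Csisz\'ar's inequality for entropy projections~\cite{Csi75}. We write $D(\lambda\|\rho)=\sum_\omega\lambda(\omega)\log(\lambda(\omega)/\rho(\omega))$ for the relative entropy.

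\begin{lemma}\label{lem:spread}
Let $\Omega$ be a finite set, with subsets $\Omega_X$ for $X\subseteq V$ such that $\Omega_{X'}\subseteq\Omega_X$ whenever $X\subseteq X'$. Let $\rho$ be a probability distribution on $\Omega$, and let $\cK$ be a closed convex set of probability distributions on $\Omega$, each of which is pointwise at most $M\rho$. Let $n$ be a positive integer. Assume that for every $X$ with $|X|\le n(1+\delta^{-1}\log M)$, some member of $\cK$ is supported on $\Omega_X$. Then some $\lambda\in\cK$ satisfies $\lambda(\Omega_X)\ge1-\delta$ for every $X$ with $|X|\le n$.
\end{lemma}

\begin{proof}
On $\cK$ we have $0\le D(\cdot\|\rho)\le\log M$. Let $\lambda_Z$ minimize $D(\cdot\|\rho)$ among the members of $\cK$ supported on $\Omega_Z$, when there are any. Suppose that $\lambda_Z(\Omega_X)<1-\delta$ and that $\lambda'=\lambda_{Z\cup X}$ exists. Then $\lambda'$ belongs to the convex set over which $\lambda_Z$ is a minimizer. The derivative of $D(\cdot\|\rho)$ at $\lambda_Z$ in the direction of $\lambda'$ is thus nonnegative, which is Csisz\'ar's inequality
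\[
D(\lambda'\|\rho)\ge D(\lambda_Z\|\rho)+D(\lambda'\|\lambda_Z).
\]
As $\lambda'$ is supported on $\Omega_X$, Jensen's inequality gives $D(\lambda'\|\lambda_Z)\ge-\log\lambda_Z(\Omega_X)>\delta$.

If the lemma were false, we could start from $Z=\varnothing$ and repeat this step $\lfloor\delta^{-1}\log M\rfloor+1$ times, each time adding at most $n$ vertices to $Z$. The final distribution would have relative entropy greater than $\log M$, a contradiction.
\end{proof}

A \emph{link} is a triple $(u,x,A)$ with $u,x\in A\subseteq V$ and $|A|\le5$. We call $u$ its \emph{root} and $x$ its \emph{end}. The vertices where two balls meet can be arbitrarily numerous, so Lemma~\ref{lem:spread} cannot be applied to links directly. We use Lemma~\ref{lem:hop} to replace these vertices by vertices of a small net.

\begin{lemma}\label{lem:links}
There is an absolute constant $C_1\ge2$ with the following property. Let $n,N$ be positive integers with $N\ge C_1n\log(2d\tau)$. Let $\pi$ be a probability distribution on $V$ such that, for every $X$ with $|X|\le N$, the union of the edges of $\cH$ missing $X$ has measure at least $1-\delta$. Then there is a random link $(u,x,A)$ such that
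\begin{enumerate}
\item[(a)] $\P(x=b)\le(1+3\delta)\pi(b)$ for all $b\in V$;
\item[(b)] $\P(u=a,\ x=b)\le(\nu/\delta)\,\pi(b)\,\P(u=a)$ for all $a,b\in V$;
\item[(c)] for every $X$ with $|X|\le n$, the set $A$ survives $X$ with probability at least $1-2\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assumptions imply $n\le N<\tau$. Conditions (a) and (b) are linear in the distribution of the link. By the minimax theorem, it is enough to prove the following: given a random set $\bX$ of size at most $n$, there is a random link, independent of $\bX$, that satisfies (a) and (b) and whose set $A$ survives $\bX$ with probability at least $1-2\delta$.

Choose a probability distribution $w$ with $w(v)\ge\P(v\in\bX)/n$ for all $v$, and let $\eps=\delta/(4n)$. Let $W$ be the union of a minimum transversal of $\cH$ and an $\eps$-net for $w$ given by Lemma~\ref{lem:net}. Then $|W|=O(d\tau^2)$.

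Call a pair $(y,y')\in W^2$ \emph{close} if there are a vertex $z$ and a set $Q$ with $w(Q)\le4\eps$ such that $\{y,z,y'\}$ survives every set missing $Q\cup\{y,y'\}$. For each close pair we fix such $z$ and $Q$. If two edges $B,B'$ of $\cH$ share a vertex $z$, then applying Lemma~\ref{lem:hop} to each of them, and then Lemma~\ref{lem:basic}(i), gives a close pair in $B\times B'$.

We now set up Lemma~\ref{lem:spread}. Let $\Omega$ consist of the quadruples $(u,y,y',x)$ in which $u\in W$, the pair $(y,y')$ is close, and $\pi(x)>0$. Let $\Omega_X$ consist of those for which $\{u,y\}$ and $\{y',x\}$ both survive $X$. Let $\cK$ be the set of distributions on $\Omega$ satisfying (a) and (b). Under $\rho$, the triple $(u,y,y')$ is uniform, and $x$ is drawn independently from $\pi$. By (a), we can take $M=2|W|^3$. If $C_1$ is large enough, then $n(1+\delta^{-1}\log M)\le N$.

\medskip
\noindent{\bf Claim.} If $|X|\le N$, then some member of $\cK$ is supported on $\Omega_X$.

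\smallskip
\noindent Let $B_1,\dots,B_q$ be a maximal matching among the edges missing $X$, so that $q\le\nu$. Pick $u_i\in B_i\cap W$ for each $i$. For each vertex $x$ with $\pi(x)>0$ that lies in an edge missing $X$, choose such an edge $B$, an index $i$ with $B_i\cap B\ne\varnothing$, and a close pair $(y,y')\in B_i\times B$. Put $x$ in class $i$, and let $\omega(x)=(u_i,y,y',x)$. By Lemma~\ref{lem:basic}(iii), $\omega(x)\in\Omega_X$.

Discard the classes of $\pi$-measure less than $\delta/\nu$. The remaining classes have total measure at least $1-2\delta$. Draw $x$ from $\pi$ conditioned on their union. Then $\omega(x)$ satisfies (a), since $1/(1-2\delta)\le1+3\delta$. The vertices $u_i$ are distinct, so given $u=u_i$ the law of $x$ is $\pi$ conditioned on class $i$. This gives (b) and proves the claim.

\medskip

Draw $(u,y,y',x)$, independently of $\bX$, from the distribution given by Lemma~\ref{lem:spread}. Let $z$ and $Q$ be those fixed for $(y,y')$, and let $A=\{u,y,z,y',x\}$. With probability at least $1-\delta$, both $\{u,y\}$ and $\{y',x\}$ survive $\bX$, and in particular $y,y'\notin\bX$. The probability that $\bX$ meets $Q$ is at most $4\eps n=\delta$. So with probability at least $1-2\delta$, the three sets $\{u,y\}$, $\{y,z,y'\}$, and $\{y',x\}$ survive $\bX$. In that case $A$ survives $\bX$ by Lemma~\ref{lem:basic}(i).
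\end{proof}

\section{Small matching number}\label{sec:log}

We now prove Theorem~\ref{thm:mean} in the case where $\nu$ is at most polynomial in $d$. Branch sets made of random vertices, with adjacencies arising by chance, are familiar from the study of minors in expanders (see for instance Krivelevich and Nenadov~\cite{KN}).

\begin{lemma}\label{lem:log}
Every ball hypergraph of $G$ satisfies $\tau=O\big(d\sqrt{\nu\tau^*}\,\log^2(2d\nu)\big)$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Set
\[
s=\big\lfloor\sqrt{\tau^*/\nu}\big\rfloor,\qquad h=\lceil9d\nu/\delta^2\rceil+1,\qquad p=\delta^2/\tau^*,\qquad n=5sh,
\]
and let $N=\lceil C_1n\log(2d\tau)\rceil$. Note that $s\ge\frac12\sqrt{\tau^*/\nu}$ and $n=O(d\sqrt{\nu\tau^*})$. By Theorem~\ref{thm:frac} and~\eqref{eq:crude}, both $\log\tau^*$ and $\log(2d\tau)$ are $O(\log(2d\nu))$. It is therefore enough to show that $\tau\le N(1+2\delta^{-1}\log\tau^*)$.

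Suppose not. Take $\theta$ and $\pi$ from Lemma~\ref{lem:pairs}. By Lemma~\ref{lem:pairs}(a), we can apply Lemma~\ref{lem:links} to $\pi$, and we obtain a random link. For $a,b$ in the support of $\pi$, let
\[
K(a,b)=\frac{p\,\theta(a,b)}{\pi(a)\pi(b)}
\]
if this number is at most $1$. Otherwise let $K(a,b)=0$, and call the pair $(a,b)$ \emph{heavy}. The function $K$ is symmetric, and $\sum_b\pi(b)K(a,b)\le p$ for every $a$. By Lemma~\ref{lem:pairs}(b) and Markov's inequality, the heavy pairs have $\theta$-measure at most $p\tau^*\le\delta$.

\medskip

We build $h$ independent \emph{groups} of $s$ links. For group $i$, draw a root $u_i$ from the law of the root, and then draw $s$ links independently from the law of the link conditioned on having root $u_i$. We index all these links by letters $\alpha,\beta$, and write $x_\alpha$ and $A_\alpha$ for the end and the set of link $\alpha$. Let $V_i$ be the union of the sets $A_\alpha$ in group $i$. The sets $V_i$ have total size at most $n$.

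Given the links, \emph{mark} each pair $\{\alpha,\beta\}$ of links from different groups with probability $K(x_\alpha,x_\beta)$, independently. By Lemma~\ref{lem:links}(a) and (b), we have the following two estimates.
\begin{itemize}
\item[(E1)] Given $x_\alpha$, the pair $\{\alpha,\beta\}$ is marked with probability at most $2p$.
\item[(E2)] Given all the roots, all links other than $\beta$, and the marks of any other pairs whose links differ from $\beta$, the pair $\{\alpha,\beta\}$ is marked with probability at most $p\nu/\delta\le\delta/s^2$.
\end{itemize}

A link $\alpha$ in group $i$ is \emph{good} if $A_\alpha$ survives $\bigcup_{l\ne i}V_l$, and \emph{bad} otherwise. This union is independent of group $i$, so by Lemma~\ref{lem:links}(c) each link is bad with probability at most $2\delta$. A marked pair $\{\alpha,\beta\}$ between groups $i$ and $j$ is \emph{open} if $\{x_\alpha,x_\beta\}$ survives $\bigcup_{l\ne i,j}V_l$. It is \emph{repeated} if there is another marked pair between the same two groups. Let $m=\binom h2s^2p$.

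\medskip
\noindent{\bf Claim 1.} The expected number of open pairs is at least $(1-8\delta)m$.

\smallskip
\noindent Fix $\alpha,\beta$ in groups $i\ne j$, and condition on $X=\bigcup_{l\ne i,j}V_l$. The ends $x_\alpha,x_\beta$ are independent, each with law $f\pi$ for some function $f\le1+3\delta$. Let $S$ be the set of pairs $(a,b)$ that are not heavy and such that $\{a,b\}$ survives $X$. By Lemmas~\ref{lem:pairs}(a) and~\ref{lem:basic}(iii), $\theta(S)\ge1-2\delta$. The probability that $\{\alpha,\beta\}$ is marked and open equals
\[
p\sum_{(a,b)\in S}\theta(a,b)f(a)f(b).
\]
Writing $r^+=\max(r,0)$, we have $f(a)f(b)\ge1-(1-f(a))^+-(1-f(b))^+$. Since $f$ has mean $1$ under $\pi$, we also have $\E_\pi(1-f)^+=\E_\pi(f-1)^+\le3\delta$. Both marginals of $\theta$ equal $\pi$, so the probability above is at least $p(1-2\delta-6\delta)$.

\medskip
\noindent{\bf Claim 2.} The expected number of marked pairs containing a bad link is at most $8\sqrt\delta\,m$.

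\smallskip
\noindent Let $\Lambda=(h-1)sp$. By Theorem~\ref{thm:frac},
\[
\Lambda\ge\tfrac92\,d\sqrt{\nu/\tau^*}\ge\tfrac92\sqrt{d/\ee}\ge1.
\]
Let $Z_\alpha$ be the number of marked pairs containing $\alpha$. Then $\E(Z_\alpha^2)$ is the sum, over all $\beta,\beta'$ outside the group of $\alpha$, of the probability that $\{\alpha,\beta\}$ and $\{\alpha,\beta'\}$ are both marked. By (E1), the terms with $\beta=\beta'$ contribute at most $2\Lambda$. If $\beta,\beta'$ are in different groups, then the two events are independent given $x_\alpha$, so these terms contribute at most $4\Lambda^2$. By (E1) and (E2), the remaining terms contribute at most $(h-1)s^2\cdot2p\cdot\delta/s^2\le\Lambda$. Hence $\E(Z_\alpha^2)\le7\Lambda^2$.

By the Cauchy--Schwarz inequality, $\E(Z_\alpha\mathbf 1_{\alpha\text{ is bad}})\le\sqrt{14\delta}\,\Lambda$. The claim follows by summing over the $hs$ links, since $hs\Lambda=2m$.

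\medskip
\noindent{\bf Claim 3.} The expected number of repeated pairs is at most $2\delta m$.

\smallskip
\noindent A given pair is marked with probability at most $2p$. Each of the fewer than $s^2$ other pairs between the same two groups contains a link outside the given pair. By (E2), it is marked with conditional probability at most $\delta/s^2$. So the given pair is marked and repeated with probability at most $2p\delta$, as required.

\medskip

Since $10\delta+8\sqrt\delta<1/2$, there is an outcome with at least $m/2$ open pairs that are not repeated and consist of two good links. For each group $i$ containing a good link, let $V_i'$ be the union of the sets of its good links. These sets all contain $u_i$, so $V_i'$ survives $\bigcup_{l\ne i}V'_l$ by Lemma~\ref{lem:basic}(i). Lemma~\ref{lem:minor} now gives a minor of $G$ with at most $h$ vertices and at least $m/2$ edges. Its average degree is at least
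\[
\frac mh=\frac{(h-1)s^2p}2\ge\frac{(h-1)\delta^2}{8\nu}>d,
\]
a contradiction.
\end{proof}

\section{Polynomial bound}\label{sec:poly}

It remains to reduce Theorem~\ref{thm:mean} to the case where $\nu$ is polynomial in $d$. We do this with a separator lemma for balls, followed by region growing as in Leighton and Rao~\cite{LR99}. The lemma is proved by rounding a flow of small congestion to a minor, in the spirit of Biswal, Lee, and Rao~\cite{BLR10}.

Let $\cH-X$ be the hypergraph formed by the edges of $\cH$ that miss $X$. The \emph{$r$-neighborhood} of an edge $B$ in a hypergraph is the set of edges at distance at most $r$ from $B$ in the intersection graph of the edges. We set $\nu_0=(C_2d)^{20}$, where $C_2$ is a sufficiently large absolute constant.

\begin{lemma}\label{lem:sep}
Let $\cH$ be a ball hypergraph of $G$ with $\nu=\nu(\cH)\ge\nu_0$, and let $L=\lfloor\nu^{1/5}\rfloor$. There is a set $X$ of at most $\nu^{9/10}$ vertices such that every $L$-neighborhood in $\cH-X$ has matching number at most $\nu/2$.
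\end{lemma}

\begin{proof}
Suppose not, and fix a maximum matching $\cM$ of $\cH$. A \emph{chain} from a vertex $u$ to an edge $B\in\cM$ is a sequence of at most $L+2$ edges of $\cH$ in which the first contains $u$, the last is $B$, and consecutive edges intersect. A \emph{cluster} $\cC$ consists of a root $u$ and, for at least half of the edges $B\in\cM$, a chain from $u$ to $B$. Let $R(\cC,B)$ be the union of the edges of this chain, or the empty set if $\cC$ has no chain to $B$. Let $\eta=(L+2)\nu^{-1/2}$.

\medskip
\noindent{\bf Claim.} There is a random cluster $\cC$ such that, if $B$ is uniform in $\cM$ and independent of $\cC$, then $\P(v\in R(\cC,B))\le\eta$ for every vertex $v$.

\smallskip
\noindent By the minimax theorem, it is enough to find, for each probability distribution $w$ on $V$, a cluster $\cC$ such that the average of $w(R(\cC,B))$ over $B\in\cM$ is at most $\eta$. Lemma~\ref{lem:net} gives a $\nu^{-1/2}$-net $X$ for $w$, and $|X|\le\nu^{9/10}$ because $\nu\ge\nu_0$. So the $L$-neighborhood of some edge $B_0$ in $\cH-X$ contains a matching of size more than $\nu/2$. This matching meets more than $\nu/2$ edges of $\cM$, as otherwise we could enlarge $\cM$ by an exchange.

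Take any $u\in B_0$ as the root. For each edge $B\in\cM$ that is met, there is a chain from $u$ to $B$ in which all edges but the last miss $X$. Its union has measure at most $(L+1)\nu^{-1/2}+w(B)$. The average of $w(B)$ over $\cM$ is at most $1/\nu$, and the claim follows.

\medskip

Let $h=\lceil8d\rceil+2$. Draw $h$ clusters $\cC_1,\dots,\cC_h$ as in the claim, with roots $u_1,\dots,u_h$, and a uniform edge $B_{ij}=B_{ji}\in\cM$ for each pair $i\ne j$, all independently. Let $z_{ij}=z_{ji}$ be the least vertex of $B_{ij}$, and let $R_{ij}=R(\cC_i,B_{ij})$.

If $\cC_i$ has a chain to $B_{ij}$, let $A_{ij}$ consist of $u_i$, $z_{ij}$, and the least vertex of the intersection of each two consecutive edges of the chain. By Lemma~\ref{lem:basic}(i) and (iii), $A_{ij}$ survives every set that misses $R_{ij}$. If there is no such chain, let $A_{ij}=\varnothing$. Define
\[
X_{ij}=\{u_l:l\ne i\}\cup\bigcup\{A_{ll'}:l\ne i\text{ and }(l,l')\ne(j,i)\}.
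\]
This set is independent of $(\cC_i,B_{ij})$ and has at most $h^2(L+3)$ vertices. By the claim, it meets $R_{ij}$ with probability at most $h^2(L+3)\eta=O(d^2\nu^{-1/10})$, which is at most $1/16$ if $C_2$ is large enough.

Call $\{i,j\}$ \emph{good} if $\cC_i$ and $\cC_j$ both have a chain to $B_{ij}$, the set $R_{ij}$ misses $X_{ij}$, and $R_{ji}$ misses $X_{ji}$. Let $q(B)$ be the probability that a random cluster has a chain to $B$. Both chains exist with probability $\E(q(B_{ij})^2)\ge(\E\,q(B_{ij}))^2\ge1/4$. So each pair is good with probability at least $1/8$. Fix an outcome in which the good pairs form a graph $H$ on $\{1,\dots,h\}$ with average degree at least $(h-1)/8>d$.

For each edge $ij$ of $H$, the set $T_{ij}=T(A_{ij},X_{ij})$ is connected, contains $u_i$ and $z_{ij}$, and does not contain $u_j$. By Lemma~\ref{lem:basic}(ii), $T_{ij}$ and $T_{ll'}$ are disjoint unless $l=i$ or $(l,l')=(j,i)$. For each edge $ij$ with $i<j$, replace $T_{ij}$ by the vertex set of the component of $G[T_{ij}\setminus T_{ji}]$ containing $u_i$. The original set was connected and met $T_{ji}$, so the new set has a neighbor in $T_{ji}$.

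The sets $\bigcup_{j:\,ij\in E(H)}T_{ij}$, for the non-isolated vertices $i$ of $H$, are now connected and pairwise disjoint. They are the branch sets of a minor of $G$ with average degree more than $d$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Write $\mu(\cH)=\sqrt{\nu(\cH)\tau^*(\cH)}$. We have $\nu\le\mu\le\tau$, and $\mu\le\sqrt{\ee d}\,\nu$ by Theorem~\ref{thm:frac}. For $x\ge1$, let $F(x)\ge1$ be the maximum of $\tau/\mu$ over the ball hypergraphs of $G$ with matching number at most $x$. By Lemma~\ref{lem:log}, $F(\nu_0)=O(d\log^2(2d))$.

Let $\cH$ be a ball hypergraph with $\nu=\nu(\cH)\ge\nu_0$. Take $L$ and $X$ from Lemma~\ref{lem:sep}, and let $\eps=\nu^{-1/10}$. Since $C_2$ is large, $(1+\eps)^L>\nu^2\ge\mu(\cH)$.

Let $\cH_1=\cH-X$. As long as $\cH_j$ has an edge, choose one and let $\cN_r$ be its $r$-neighborhood in $\cH_j$. Since $\mu(\cN_0)=1$ and $\mu(\cN_L)<(1+\eps)^L$, there is $r<L$ such that $\mu(\cN_{r+1})\le(1+\eps)\mu(\cN_r)$. Let $\mathcal P_j=\cN_r$ and $\mathcal Q_j=\cN_{r+1}$, and obtain $\cH_{j+1}$ from $\cH_j$ by removing the edges in $\mathcal Q_j$.

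The families $\mathcal Q_j$ partition the edges of $\cH-X$, and $\nu(\mathcal Q_j)\le\nu/2$ by the choice of $X$. Edges from different families $\mathcal P_j$ are disjoint, so $\sum_j\nu(\mathcal P_j)\le\nu(\cH)$ and $\sum_j\tau^*(\mathcal P_j)\le\tau^*(\cH)$. By the Cauchy--Schwarz inequality, $\sum_j\mu(\mathcal P_j)\le\mu(\cH)$. Therefore
\[
\tau(\cH)\le|X|+\sum_j\tau(\mathcal Q_j)\le\eps\nu+(1+\eps)F(\nu/2)\sum_j\mu(\mathcal P_j)\le(1+2\eps)F(\nu/2)\,\mu(\cH).
\]
It follows that $F(2x)\le(1+2x^{-1/10})F(x)$ for all $x\ge\nu_0$. The product $\prod_{j\ge0}(1+2\cdot2^{-j/10})$ converges, so $F(x)=O(F(\nu_0))=O(d\log^2(2d))$ uniformly in $x$.
\end{proof}

\section{Superlinear bound}\label{sec:lower}

The construction combines the two examples that make $\tau^*/\nu$ and $\tau/\tau^*$ large: a subdivided clique, and the standard family of all majority subsets of a set. We place them along the columns and the rows of the Cartesian product $K_k\,\square\,K_m$. The clique minors of this product were studied in~\cite{CKR,Wood}, but here a count of its edges is enough.

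\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=\lfloor t/(2\sqrt k)\rfloor$. The assumption on $k$ gives $m\ge2k\ge2$, and hence $m\ge t/(4\sqrt k)$. Write $[m]=\{1,\dots,m\}$. The graph $K_k\,\square\,K_m$ has vertices $v_{i,a}$ for $i\in[k]$ and $a\in[m]$. Two of them are adjacent if they are in the same \emph{row} $i$ or in the same \emph{column} $a$. For each $i\in[k]$ and each $A\subseteq[m]$ with $|A|>m/2$, add a vertex $c_{i,A}$ adjacent to all $v_{i,a}$ with $a\in A$. Call the resulting graph $G^+$. Let $G$ be obtained from $G^+$ by deleting the edges inside the rows and subdividing every remaining edge once.

We first check that $G$ has no $K_t$-minor. The graph $K_k\,\square\,K_m$ has $km(k+m-2)/2<km^2\le t^2/4\le\binom t2$ edges, so it has no such minor. The neighborhood of each $c_{i,A}$ in $G^+$ is a clique of size at most $m\le t-2$. Such a vertex cannot form a branch set of a $K_t$-minor by itself, and it can be removed from any larger branch set without affecting connectivity or adjacencies. So $G^+$ has no $K_t$-minor. As $t\ge4$, subdividing edges does not create one.

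Let $\cH$ consist of the balls $B_{i,A}=B_3(c_{i,A})$ of $G$. Writing $N_{i,a}$ for the closed neighborhood of $v_{i,a}$ in $G$, we have
\[
B_{i,A}=\{c_{i,A}\}\cup\bigcup_{a\in A}N_{i,a}.
\]
Given two balls $B_{i,A}$ and $B_{j,A'}$, there is some $a\in A\cap A'$, and $N_{i,a}$ meets $N_{j,a}$. Hence $\nu(\cH)=1$.

Giving weight $2/m$ to each $v_{i,a}$ shows that $\tau^*(\cH)\le2k$. Each vertex lies in at most two of the $k$ balls $B_{i,[m]}$, so $\tau^*(\cH)\ge k/2$.

Finally, let $X$ be a minimum transversal. A center $c_{i,A}$ lies only in its own ball and can be replaced by some $v_{i,a}$ with $a\in A$, so we may assume that $X$ contains no center. For each $i$, the set $A$ of indices $a$ such that $N_{i,a}$ misses $X$ has size at most $m/2$, as otherwise $B_{i,A}$ would miss $X$. So $X$ meets at least $km/2$ of the sets $N_{i,a}$. Each vertex is in at most two of these sets, and thus $|X|\ge km/4\ge t\sqrt k/16$.
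\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} places the exponent of $c_t$ between $4/3$ and $3/2$, and we have not been able to close this gap. Theorem~\ref{thm:mean} shows where it lies. If $\tau^*\le t^{2/3}\nu$, then $\tau=O(t^{4/3}\log^{5/2}t)\cdot\nu$, which matches Theorem~\ref{thm:lower} up to the logarithmic factor. So a construction with a larger exponent would need $\tau^*/\nu$ to be polynomially larger than $t^{2/3}$.

We expect that $c_t=t^{4/3+o(1)}$. When $k$ is much larger than $m$, most edges of $K_k\,\square\,K_m$ lie in the columns, where they record intersections between different balls. The minor built in Section~\ref{sec:log} uses such intersections only to connect its branch sets, and takes all its edges from pairs of vertices lying in a common ball. A matching upper bound would presumably have to obtain edges from the intersections as well.

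\end{document}
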